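\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pe}{\Psi^{\varepsilon}}
\newcommand{\Pa}{\Psi^{\varepsilon}_{app}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[A short proof of the effective mass theorem]{A short proof of the
effective mass theorem for the bidimensional electron gas in a strong
magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Schr\"odinger-Poisson system in dimension 3, strongly confined
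near a plane and placed in a strong magnetic field parallel to that plane.
Delebecque-Fendt and M\'ehats showed that it is approximated, in the energy
space, by 2-dimensional Schr\"odinger equations with effective masses. We give
a short proof of their theorem which needs neither averaging theory nor higher
Sobolev spaces. The linear flow is treated with a quasimode, the Poisson term
with a Hardy inequality, and a compactness argument joins the two. The proof
also removes the hypotheses on the spectral gaps, the smoothness and the
maximal growth of the confinement potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singularly perturbed problem}

When electrons are trapped in a thin layer and a magnetic field is applied
along the layer, they move across the field as if their mass had changed.
Delebecque-Fendt and M\'ehats \cite{DM} established this effect for the
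dimensionless system
\begin{equation}\label{SP}
i\pa_t\Pe=L_\eps\Pe+\left(K_\eps*|\Pe|^2\right)\Pe,\qquad \Pe(0)=\Psi_0,
\end{equation}
posed for $(x,y,z)\in\RR^3$, where
\begin{gather}
L_\eps=\frac1{\eps^2}H_z-\frac{2iB}{\eps}\,z\pa_x-\Delta_{x,y},\qquad
H_z=-\pa_z^2+B^2z^2+V_c(z),\label{L}\\
K_\eps(x,y,z)=\frac1{4\pi\sqrt{x^2+y^2+\eps^2z^2}}.\label{K}
\end{gather}
Here $\eps\in(0,1]$ is the thickness of the layer, $B>0$ measures the field and
$V_c$ is the confinement potential. The physical scaling is explained in
\cite{DM}. Our purpose is to give a simpler proof of the main result of that
paper, which describes $\Pe$ as $\eps\to0$.

We first recall what is known. The case without magnetic field was studied in
\cite{BAMP}, and strong confinement with a local nonlinearity in \cite{BACM}.
The proof in \cite{DM} conjugates \eqref{SP} by $e^{itH_z/\eps^2}$ and applies
second order averaging to the term of size $1/\eps$. This loses derivatives and
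produces series with small divisors. It therefore requires a Sobolev scale
adapted to $H_z$ (identified in \cite{BACM} by Weyl-H\"ormander calculus), tame
estimates in that scale, an intermediate system with regularized data, and a
lower bound on the spectral gaps of $H_z$. Richman and Sparber \cite{RiS} later
treated a planar model containing a similar $1/\eps$ term, also by averaging
and regularization. For purely magnetic confinement with no such term, see
\cite{FMS} and, in the energy space, \cite{Kaw}. We know of no other proof of
the theorem of \cite{DM}.

\subsection{Heuristics}\label{heur}

Let $\widehat u(\xi,\eta,z)$ be the unitary Fourier transform of $u$ in the
variables $(x,y)$. It turns $L_\eps$ into $\eps^{-2}h(\eps\xi)+\eta^2$, where
\begin{equation}\label{h}
h(k)=H_z+2Bkz+k^2=-\pa_z^2+V_c(z)+(Bz+k)^2 .
\end{equation}
If $V_c$ is even, the $p$th eigenvalue of $h(k)$ has an expansion
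$E_p+\alpha_pk^2+O(k^3)$. The $p$th mode should then evolve with the symbol
$E_p/\eps^2+\alpha_p\xi^2+\eta^2$, in which $1/\alpha_p$ is an effective mass.
This prediction appears in \cite[Section 1.4]{DM} as a heuristic comment. We
turn it into the proof. The expansion need not be uniform in $p$, and the main
point is that such uniformity is never needed.

\subsection{Main result}

Our only hypothesis is the following.

\begin{ass}\label{assV}
The potential $V_c$ is continuous, nonnegative and even, and there is $a>0$
such that $V_c(z)\geq a^2z^2$ for $|z|\geq1$.
\end{ass}

The operator $H_z$ is then selfadjoint on
$D(H_z)=\{v\in L^2(\RR):H_zv\in L^2(\RR)\}$, with compact resolvent and simple
eigenvalues $0<E_0<E_1<\cdots$, see \cite[Chapter 2]{BS}. Let
$(\chi_p)_{p\in\NN}$ be a corresponding orthonormal basis of real
eigenfunctions. We write $\langle v\rangle=\int_\RR v\,dz$ and
$u_p=\langle u\chi_p\rangle$. The energy space is
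$$B^1=\{u\in H^1(\RR^3):\ \sqrt{V_c}\,u\in L^2(\RR^3)\}.$$
With the weight $m(z)=(1+B^2z^2+V_c(z))^{1/2}$, its norm is given by
\begin{equation}\label{norm}
\|u\|_{B^1}^2=\|\nabla u\|_{L^2}^2+\|mu\|_{L^2}^2
=\sum_{p\in\NN}\int_{\RR^2}(1+\xi^2+\eta^2+E_p)\,|\widehat{u_p}|^2\,d\xi d\eta .
\end{equation}
For $\Psi_0\in B^1$ and fixed $\eps$, the system \eqref{SP} has a unique global
solution in $C^0([0,+\infty),B^1)$. This classical fact is part of the setting
of \cite{DM}; a proof is included in Appendix \ref{app}.

Set
\begin{equation}\label{alpha}
\alpha_p=1-\sum_{q\neq p}\frac{\langle2Bz\chi_p\chi_q\rangle^2}{E_q-E_p}.
\end{equation}
The series converges because $z\chi_p\in L^2(\RR)$ and $E_p$ is isolated. The
limit system, for functions $\phi_p(t,x,y)$, $p\in\NN$, is
\begin{gather}
i\pa_t\phi_p=-\alpha_p\pa_x^2\phi_p-\pa_y^2\phi_p+W\phi_p,\qquad
\phi_p(0)=\langle\Psi_0\chi_p\rangle,\label{limS}\\
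W=\frac1{4\pi\sqrt{x^2+y^2}}*\sum_{p\in\NN}|\phi_p|^2,\label{limP}
\end{gather}
with a convolution on $\RR^2$. To a solution we associate
\begin{equation}\label{psiapp}
\Phi=\sum_{p\in\NN}\phi_p\chi_p,\qquad
\Pa=e^{-itH_z/\eps^2}\Phi=\sum_{p\in\NN}e^{-itE_p/\eps^2}\phi_p\chi_p .
\end{equation}

\begin{theorem}\label{theo}
Let Assumption \ref{assV} hold, let $\Psi_0\in B^1$, and let
$\Pe\in C^0([0,+\infty),B^1)$ be the solution of \eqref{SP}.\\
(i) The system \eqref{limS}--\eqref{psiapp} has a unique maximal solution
$\Pa\in C^0([0,T_{max}),B^1)$. The time $T_{max}\in(0,+\infty]$ does not depend
on $\eps$, and if it is finite, then $\|\Pa(t)\|_{B^1}\to+\infty$ as
$t\to T_{max}$.\\
(ii) For every $T\in(0,T_{max})$,
$$\lim_{\eps\to0}\|\Pe-\Pa\|_{C^0([0,T],B^1)}=0 .$$
\end{theorem}

\noindent{\bf Comments on Theorem \ref{theo}.}

\step{1. The hypotheses.} The conclusions are exactly those of
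\cite[Theorem 1.3]{DM}. There it is assumed, in addition to Assumption
\ref{assV}, that $V_c$ is smooth, has polynomial growth and satisfies bounds on
all its derivatives, and that $E_{p+1}-E_p\geq C(1+p)^{-n_0}$ for some $C>0$
and $n_0$. None of this is used here.

\step{2. The tools.} No lemma of \cite{DM} or \cite{BACM} is used. Besides the
spectral theorem and the Kato-Rellich theorem \cite[Theorem X.12]{RS}, we need
the following form of Picard's theorem \cite[Chapter 6, Theorem 1.4]{Pazy}. If
$U$ is a strongly continuous group on a Banach space and $F$ is Lipschitz on
balls, then the equation
\begin{equation}\label{picard}
u(t)=U(t)u_0-i\int_0^tU(t-s)F(u(s))\,ds
\end{equation}
has a unique maximal continuous solution, whose norm tends to $+\infty$ at the
maximal time if that time is finite.

\subsection{Scheme of the proof}

The functions $\Pe$ and $\Pa$ both solve equations of the form \eqref{picard}
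in $B^1$. We compare the two equations directly.

\step{Step 1: the nonlinearities.} They are Lipschitz on balls of $B^1$,
uniformly in $\eps$, and their difference tends to zero on test functions.
Hence it tends to zero uniformly on compact sets (Section \ref{secNL}).

\step{Step 2: the groups.} They are bounded on $B^1$, uniformly in $\eps$, and
their difference tends to zero on a single mode with bounded frequencies. Hence
it also tends to zero uniformly on compact sets (Section \ref{secL}).

\step{Step 3: compactness.} Although $\Pa$ oscillates rapidly, it stays in a
compact subset of $B^1$ which does not depend on $\eps$. Steps 1 and 2 apply on
this set, and Gronwall's lemma concludes (Section \ref{secP}).

\medskip
The ingredients have the following origins. From \cite{DM} we take the
heuristics above, the idea of a norm built on the magnetic operator, and the
remark that the limit nonlinearity commutes with $e^{-i\tau H_z}$. The
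estimate \eqref{tri} below is also in \cite{DM}, with a different proof. Our
quasimode is the Rayleigh-Schr\"odinger expansion \cite{Kato}; correctors and
perturbation of fiber operators are standard in effective mass theorems for
crystals \cite{AP,BB}. The compactness in Step 3 expresses the almost
periodicity in time which is used for averaging in \cite{BACM}. Deducing
convergence from stability and from consistency on a dense set is the classical
principle of Lax and Richtmyer \cite{LR}.

\section{The nonlinear analysis}\label{secNL}

Formula \eqref{K} also defines $K_0$, a locally integrable function on $\RR^3$
which does not depend on $z$. For $\eps\in[0,1]$ we have $0\leq K_\eps\leq K_0$.
With convolutions on $\RR^3$, set
$$N_\eps(f,g,w)=\big(K_\eps*(fg)\big)\,w,\qquad
F_\eps(u)=N_\eps(u,\overline u,u).$$
This section proves the following result.

\begin{proposition}[Convergence of the nonlinearity]\label{propNL}
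(i) There is $C>0$ such that, for all $\eps\in[0,1]$ and $f,g,w\in B^1$,
\begin{equation}\label{tri}
\|N_\eps(f,g,w)\|_{B^1}\leq C\|f\|_{B^1}\|g\|_{B^1}\|w\|_{B^1}.
\end{equation}
In particular, $F_\eps$ is Lipschitz on every ball of $B^1$, uniformly in
$\eps\in[0,1]$.\\
(ii) For every compact set $\calC\subset B^1$,
$$\lim_{\eps\to0}\ \sup_{u\in\calC}\|F_\eps(u)-F_0(u)\|_{B^1}=0 .$$
\end{proposition}

\subsection{Preliminaries}

The next lemma will be used here and in Section \ref{secL}.

\begin{lemma}\label{dense}
Let $\gamma_\eps:B^1\to[0,+\infty)$ be Lipschitz on every ball, uniformly in
$\eps$. If $\gamma_\eps\to0$ at each point of a dense set as $\eps\to0$, then
$\gamma_\eps\to0$ uniformly on every compact set.
\end{lemma}

\begin{proof}
Given $\delta\in(0,1)$, cover the compact set $\calC$ by finitely many balls of
radius $\delta$ which meet $\calC$ and are centered in the dense set. This
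gives $\limsup_{\eps\to0}\sup_\calC\gamma_\eps\leq C\delta$, with $C$
independent of $\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{propNL}}\mbox{}

\step{Step 1: a Hardy inequality.} Let $f\in C_c^\infty(\RR^3)$. In cylindrical
coordinates $(r,\theta,z)$ around the vertical line through any given point,
the value of $4\pi K_0*|f|^2$ at that point is
$$\int|f|^2\,dr\,d\theta\,dz=-\int\pa_r\big(|f|^2\big)\,r\,dr\,d\theta\,dz
\leq2\|f\|_{L^2}\|\nabla f\|_{L^2}.$$
By density and Fatou's lemma,
\begin{equation}\label{hardy}
\big\|K_0*|f|^2\big\|_{L^\infty}\leq\|f\|_{H^1}^2\qquad
\text{for all }f\in H^1(\RR^3).
\end{equation}

\step{Step 2: the $L^2$ estimate.} By Cauchy-Schwarz in the convolution,
$$\|N_\eps(f,g,w)\|_{L^2}^2\leq
\int_{\RR^3}\big(K_0*|f|^2\big)\big(K_0*|g|^2\big)|w|^2 .$$
Applying \eqref{hardy} to $f$ and to $g$ gives
\begin{equation}\label{L2a}
\|N_\eps(f,g,w)\|_{L^2}\leq\|f\|_{H^1}\|g\|_{H^1}\|w\|_{L^2}.
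\end{equation}
We may instead apply \eqref{hardy} to $g$, use
$\int(K_0*|f|^2)|w|^2=\int|f|^2(K_0*|w|^2)$, and then apply \eqref{hardy} to
$w$. This gives
\begin{equation}\label{L2b}
\|N_\eps(f,g,w)\|_{L^2}\leq\|f\|_{L^2}\|g\|_{H^1}\|w\|_{H^1},
\end{equation}
and the same holds with $f$ and $g$ exchanged.

\step{Step 3: the $B^1$ estimate.} For $f,g,w\in C_c^\infty(\RR^3)$ and
$\pa\in\{\pa_x,\pa_y,\pa_z\}$,
\begin{equation}\label{leib}
\begin{split}
\pa N_\eps(f,g,w)&=N_\eps(\pa f,g,w)+N_\eps(f,\pa g,w)+N_\eps(f,g,\pa w),\\
mN_\eps(f,g,w)&=N_\eps(f,g,mw).
\end{split}
\end{equation}
Each term is bounded by \eqref{L2a} or \eqref{L2b}, so \eqref{tri} holds for
test functions. These are dense in $B^1$, by truncation and mollification, and
\eqref{L2a} identifies the continuous extension with $N_\eps$. This proves (i).

\step{Step 4: convergence.} By dominated convergence, $K_\eps\to K_0$ in
$L^1_{loc}(\RR^3)$. If $f,g,w$ are continuous and compactly supported, then
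$K_\eps*(fg)\to K_0*(fg)$ locally uniformly, and so
$N_\eps(f,g,w)\to N_0(f,g,w)$ in $L^2$. By \eqref{leib}, $F_\eps(u)\to F_0(u)$
in $B^1$ for every $u\in C_c^\infty(\RR^3)$. Lemma \ref{dense}, applied to
$\gamma_\eps(u)=\|F_\eps(u)-F_0(u)\|_{B^1}$, gives (ii). \qed

\section{The linear analysis}\label{secL}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar
product of $L^2(\RR)$. For $v\in D(H_z)$ we have
\begin{equation}\label{zbound}
\|Bzv\|^2\leq(H_zv,v)\leq\|H_zv\|\,\|v\| .
\end{equation}
Thus $z$ is $H_z$-bounded with relative bound zero. By the Kato-Rellich
theorem, the nonnegative operator $h(k)$ in \eqref{h} is selfadjoint on
$D(H_z)$. The group $U_\eps(t)=e^{-itL_\eps}$ is given by
$$\widehat{U_\eps(t)u}\,(\xi,\eta,\cdot)
=e^{-it\eta^2}e^{-ith(\eps\xi)/\eps^2}\,\widehat u(\xi,\eta,\cdot).$$
Let $S(t)$ be the operator which multiplies each $\widehat{u_p}$ by
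$e^{-it(\alpha_p\xi^2+\eta^2)}$, and set
$$G_\eps(t)=e^{-itH_z/\eps^2}S(t).$$
By \eqref{norm}, $S(t)$ and $e^{-itH_z/\eps^2}$ are commuting, strongly
continuous, unitary groups on $B^1$, whatever the size and sign of the
$\alpha_p$.

\begin{proposition}[Approximation of the linear flow]\label{propL}
(i) For $\eps\in(0,1]$, $U_\eps$ is a strongly continuous group on $B^1$, and
$\|U_\eps(t)u\|_{B^1}\leq3\|u\|_{B^1}$ for all $t\in\RR$ and $u\in B^1$.\\
(ii) For every $T>0$ and every compact set $\calC\subset B^1$,
$$\lim_{\eps\to0}\ \sup_{u\in\calC}\ \sup_{|t|\leq T}
\|U_\eps(t)u-G_\eps(t)u\|_{B^1}=0 .$$
\end{proposition}

\subsection{The evolution of one mode}

The inequalities $(Bz+k)^2\leq2B^2z^2+2k^2$ and $B^2z^2\leq2(Bz+k)^2+2k^2$
give, in the sense of quadratic forms,
\begin{equation}\label{forms}
h(k)\leq2H_z+2k^2,\qquad H_z\leq2h(k)+2k^2 .
\end{equation}

\begin{lemma}\label{mode}
For each $p\in\NN$ there is $C_p>0$ such that, for $|k|\leq1$ and $\tau\in\RR$,
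$$\Big\|(1+H_z)^{1/2}\Big(e^{-i\tau h(k)}-e^{-i\tau(E_p+\alpha_pk^2)}\Big)
\chi_p\Big\|\leq C_p\big(|k|+|\tau|\,|k|^3\big).$$
\end{lemma}

\begin{proof}
The index $p$ is fixed, and the constants $C$ depend on it.

\step{Step 1: a quasimode.} The operator $H_z-E_p$ is a bijection from
$D(H_z)\cap\chi_p^\perp$ onto $\chi_p^\perp$. Since $V_c$ is even and $E_p$ is
simple, $\chi_p^2$ is even, so $z\chi_p\in\chi_p^\perp$. We can therefore
define $v_1\in D(H_z)\cap\chi_p^\perp$ by
$$(H_z-E_p)v_1=-2Bz\chi_p,\qquad\text{that is,}\qquad
v_1=-\sum_{q\neq p}\frac{\langle2Bz\chi_p\chi_q\rangle}{E_q-E_p}\,\chi_q .$$
Definition \eqref{alpha} says that $\langle2Bzv_1\chi_p\rangle=\alpha_p-1$.
This is the solvability condition for
$$(H_z-E_p)v_2=(\alpha_p-1)\chi_p-2Bzv_1,$$
which thus has a solution $v_2\in D(H_z)$. Set $\lambda=E_p+\alpha_pk^2$ and
$w=\chi_p+kv_1+k^2v_2$. When
$h(k)-\lambda=(H_z-E_p)+2Bkz+(1-\alpha_p)k^2$ is applied to $w$, the terms of
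order $0$, $1$ and $2$ in $k$ cancel, and there remains
$$(h(k)-\lambda)w=k^3\big(2Bzv_2+(1-\alpha_p)(v_1+kv_2)\big).$$
By \eqref{zbound}, $zv_1$ and $zv_2$ belong to $L^2(\RR)$. Hence, for
$|k|\leq1$,
\begin{equation}\label{quasi}
\|(h(k)-\lambda)w\|\leq C|k|^3,\qquad\|(1+h(k))(w-\chi_p)\|\leq C|k| .
\end{equation}

\step{Step 2: its evolution.} The operator
$Q=e^{-i\tau h(k)}-e^{-i\tau\lambda}$ commutes with $h(k)$ and has norm at most
2. For $\mu\geq0$ we have $1+\mu\leq(1+|\lambda|)+|\mu-\lambda|$, and therefore
$$(1+\mu)\,\big|e^{-i\tau\mu}-e^{-i\tau\lambda}\big|
\leq\big((1+|\lambda|)|\tau|+2\big)\,|\mu-\lambda| .$$
The spectral theorem for $h(k)$ and \eqref{quasi} now give
\begin{align*}
\|(1+h(k))Q\chi_p\|
&\leq2\|(1+h(k))(\chi_p-w)\|+C(1+|\tau|)\,\|(h(k)-\lambda)w\|\\
&\leq C\big(|k|+|\tau|\,|k|^3\big).
\end{align*}
Finally, for $|k|\leq1$ and $v\in D(H_z)$, \eqref{forms} implies
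$$\|(1+H_z)^{1/2}v\|^2\leq3\big((1+h(k))v,v\big)\leq3\|(1+h(k))v\|^2,$$
and we take $v=Q\chi_p$.
\end{proof}

\subsection{Proof of Proposition \ref{propL}}\mbox{}

\step{Step 1: stability.} By \eqref{forms} with $k=\eps\xi$, each of the forms
$1+\xi^2+\eta^2+H_z$ and $1+\xi^2+\eta^2+h(\eps\xi)$ is at most 3 times the
other. Hence the quantity
$$\int_{\RR^2}\big\|\big(1+\xi^2+\eta^2+h(\eps\xi)\big)^{1/2}
\widehat u(\xi,\eta,\cdot)\big\|^2\,d\xi d\eta$$
lies between $\frac13\|u\|_{B^1}^2$ and $3\|u\|_{B^1}^2$. It is the square of a
norm which $U_\eps(t)$ preserves, and for which $t\mapsto U_\eps(t)u$ is
continuous by dominated convergence. This proves (i).

\step{Step 2: convergence.} Set
$\gamma_\eps(u)=\sup_{|t|\leq T}\|U_\eps(t)u-G_\eps(t)u\|_{B^1}$. This is a
seminorm, and $\gamma_\eps(u)\leq4\|u\|_{B^1}$ by (i). Let $u=f(x,y)\chi_p(z)$,
where $f\in L^2(\RR^2)$ and $\widehat f$ is supported in
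$\{\xi^2+\eta^2\leq R^2\}$. The Fourier transform of $U_\eps(t)u-G_\eps(t)u$ is
$$e^{-it\eta^2}\,\widehat f(\xi,\eta)
\Big(e^{-i\tau h(k)}-e^{-i\tau(E_p+\alpha_pk^2)}\Big)\chi_p,
\qquad k=\eps\xi,\quad\tau=t/\eps^2 .$$
For $\eps R\leq1$, Lemma \ref{mode} yields
$$\gamma_\eps(u)\leq C_p\,(1+R^2)^{1/2}\,(R+TR^3)\,\eps\,\|f\|_{L^2},$$
which tends to zero. By \eqref{norm}, finite sums of such functions $u$ are
dense in $B^1$. Lemma \ref{dense} gives (ii). \qed

\section{Proof of the main theorem}\label{secP}

\noindent{\em Step 1: the limit system.} Since
$\langle|\Phi|^2\rangle=\sum_p|\phi_p|^2$, the potential in \eqref{limP} is
$W=K_0*|\Phi|^2$, and $W\phi_p=\langle F_0(\Phi)\chi_p\rangle$. Applying
Duhamel's formula to each mode, we see that a continuous $B^1$-valued function
$\Phi$ solves \eqref{limS}, \eqref{limP} if and only if
\begin{equation}\label{duhPhi}
\Phi(t)=S(t)\Psi_0-i\int_0^tS(t-s)F_0(\Phi(s))\,ds .
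\end{equation}
This equation does not contain $\eps$. Picard's theorem applies to it by
Proposition \ref{propNL} (i), and $e^{-itH_z/\eps^2}$ is a strongly continuous
unitary group on $B^1$. Item (i) of the theorem follows.

For each $(x,y)$, the operator $e^{-i\tau H_z}$ acts unitarily on $L^2_z$, so
it leaves $K_0*|u|^2$ unchanged. It also commutes with multiplication by this
bounded function of $(x,y)$. Thus $F_0(e^{-i\tau H_z}u)=e^{-i\tau H_z}F_0(u)$,
and \eqref{duhPhi} becomes
\begin{equation}\label{duhApp}
\Pa(t)=G_\eps(t)\Psi_0-i\int_0^tG_\eps(t-s)F_0(\Pa(s))\,ds .
\end{equation}
This is to be compared with the Duhamel form of \eqref{SP},
\begin{equation}\label{duhPsi}
\Pe(t)=U_\eps(t)\Psi_0-i\int_0^tU_\eps(t-s)F_\eps(\Pe(s))\,ds .
\end{equation}

\step{Step 2: a compact set.} Fix $T\in(0,T_{max})$. Let $\Omega$ be the set of
sequences $\omega=(\omega_p)_{p\in\NN}$ of complex numbers of modulus one. It
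is a compact metrizable space for termwise convergence. Define
$J:[0,T]\times\Omega\to B^1$ by $J(t,\omega)=\sum_p\omega_p\phi_p(t)\chi_p$.
The modes are orthogonal in $B^1$, so
$$\|J(t',\omega')-J(t,\omega)\|_{B^1}\leq\|\Phi(t')-\Phi(t)\|_{B^1}
+\Big(\sum_p|\omega_p'-\omega_p|^2\|\phi_p(t)\chi_p\|_{B^1}^2\Big)^{1/2}.$$
By dominated convergence, $J$ is continuous. Its range $\calC$ is therefore
compact in $B^1$, and so is $F_0(\calC)$. By \eqref{psiapp},
\begin{equation}\label{inC}
\Pa(t)\in\calC\qquad\text{for all }t\in[0,T]\text{ and }\eps\in(0,1].
\end{equation}

\step{Step 3: estimate of the difference.} Subtracting \eqref{duhApp} from
\eqref{duhPsi} gives
$$\Pe(t)-\Pa(t)=r_\eps(t)
-i\int_0^tU_\eps(t-s)\big[F_\eps(\Pe(s))-F_\eps(\Pa(s))\big]\,ds,$$
where
\begin{align*}
r_\eps(t)=(U_\eps-G_\eps)(t)\Psi_0
&-i\int_0^t(U_\eps-G_\eps)(t-s)\,F_0(\Pa(s))\,ds\\
&-i\int_0^tU_\eps(t-s)\,(F_\eps-F_0)(\Pa(s))\,ds .
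\end{align*}
We use \eqref{inC}. The first two terms of $r_\eps$ tend to zero in $B^1$,
uniformly on $[0,T]$, by Proposition \ref{propL} (ii) on the compact set
$\{\Psi_0\}\cup F_0(\calC)$. So does the third, by Proposition \ref{propL} (i)
and Proposition \ref{propNL} (ii) on $\calC$. Hence
$$\delta_\eps:=\sup_{t\in[0,T]}\|r_\eps(t)\|_{B^1}\to0
\qquad\text{as }\eps\to0 .$$

Let $M=\max_{[0,T]}\|\Phi\|_{B^1}$, and let $\Lambda$ be a Lipschitz constant
for all the $F_\eps$ on the closed ball of radius $M+1$ centered at $0$. Take
$\eps$ so small that $\delta_\eps e^{3\Lambda T}<1$. The function
$d(t)=\|\Pe(t)-\Pa(t)\|_{B^1}$ is continuous and $d(0)=0$. Let $t_*$ be the
largest time in $[0,T]$ such that $d\leq1$ on $[0,t_*]$. For $t\leq t_*$,
$$d(t)\leq\delta_\eps+3\Lambda\int_0^td(s)\,ds,$$
so $d(t)\leq\delta_\eps e^{3\Lambda T}<1$ by Gronwall's lemma. By continuity
this forces $t_*=T$. We conclude that
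$$\|\Pe-\Pa\|_{C^0([0,T],B^1)}\leq\delta_\eps e^{3\Lambda T}\to0,$$
which is item (ii). \qed

\appendix

\section{The Cauchy problem for fixed $\eps$}\label{app}

For completeness we recall why $\Pe$ is global; the argument is the usual one,
see \cite{Caz}. Fix $\eps\in(0,1]$. Here $(\cdot,\cdot)$ is the real part of
the scalar product of $L^2(\RR^3)$, extended to a pairing between $B^1$ and its
dual $B^{-1}$. The operator $L_\eps$ is bounded from $B^1$ to $B^{-1}$, and
$$(L_\eps u,u)=\frac1{\eps^2}\Big(\|\pa_zu\|_{L^2}^2+\|\sqrt{V_c}\,u\|_{L^2}^2
+\|(Bz-i\eps\pa_x)u\|_{L^2}^2\Big)+\|\pa_yu\|_{L^2}^2 .$$
For continuous $B^1$-valued functions, \eqref{duhPsi} is equivalent to
\eqref{SP} read in $B^{-1}$. By Propositions \ref{propNL} (i) and
\ref{propL} (i), Picard's theorem provides a unique maximal solution $u$. We
have to bound it in $B^1$.

Write $F=F_\eps(u)$. The function $U_\eps(-t)u(t)$ is $C^1$ with values in
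$B^1$, with derivative $-iU_\eps(-t)F$. Since $U_\eps$ preserves the $L^2$ norm
and the form of $L_\eps$,
$$\frac d{dt}\|u\|_{L^2}^2=2(u,-iF)=0,\qquad
\frac d{dt}(L_\eps u,u)=-2(L_\eps u,iF).$$
Let $P(u)=\frac12\int(K_\eps*|u|^2)|u|^2\geq0$. For $u,v\in B^1$,
$$P(v)-P(u)=\tfrac12\Big(v-u,\ \big(K_\eps*(|u|^2+|v|^2)\big)(u+v)\Big),$$
and by \eqref{tri} the second entry tends to $4F_\eps(u)$ in $B^1$ as $v\to u$.
The solution is $C^1$ with values in $B^{-1}$, with
$\pa_tu=-i(L_\eps u+F)$. Hence
$$\frac d{dt}P(u)=2(\pa_tu,F)=2(L_\eps u,iF).$$
So $\|u\|_{L^2}$ and $(L_\eps u,u)+P(u)$ are constant. This bounds $\pa_yu$,
$\pa_zu$, $\sqrt{V_c}\,u$ and $(Bz-i\eps\pa_x)u$ in $L^2$. Since
$z^2\leq1+V_c/a^2$, it also bounds $zu$, and then $\pa_xu$. Thus $u$ is bounded
in $B^1$ and is global.

\end{document}
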